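# Surface holonomy from ordinary holonomy: short proofs of the Faria Martins–Picken theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Faria Martins and Picken (arXiv:0808.3964) computes the derivative of non-abelian surface holonomy along an arbitrary smooth family of squares. We give a short proof in full generality. Directly from its defining equation, the holonomy of a square is an ordinary loop holonomy times the exponential of the integral of a central 2-form. The theorem is the product rule for these two factors. The same factorisation proves their Wilson sphere theorem in a stronger form.

## 1. Statements and previous work

Let $(\delta\colon E\to G,\triangleright)$ be a Lie crossed module, so that
$$\delta(g\triangleright e)=g\,\delta(e)\,g^{-1},\qquad \delta(e)\triangleright e'=ee'e^{-1}.$$
The subgroup $\delta E$ is normal in $G$, and $K=\ker\delta$ is central in $E$. Write $\mathfrak g,\mathfrak e,\mathfrak k$ for the Lie algebras of $G,E,K$, and put $I=[0,1]$. Coordinate subscripts denote components of forms, as in $B_{ts}=B(\partial_t,\partial_s)$.

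Let $P\to M$ be a principal $G$-bundle with a *categorical connection* $(\omega,m)$. This means that $\omega$ is a connection, $m$ is a horizontal equivariant $\mathfrak e$-valued 2-form, and $\delta m$ is the curvature of $\omega$. The 2-curvature is the covariant derivative $\mathcal M=dm+\omega\wedge^\triangleright m$, which is again horizontal and equivariant.

Let $J\colon I^3\to M$ be any smooth map, with coordinates $(t,s,x)$, and fix $u\in P_{J(0,0,0)}$. Let $\ell\colon I\to\partial I^2$ run once clockwise from $(0,0)$. Define two lifts:

- $\tilde J(t,s,x)$ is the parallel transport of $u$ along the image of $(0,0,0)\to(0,0,x)\to(0,s,x)\to(t,s,x)$.
- $n\mapsto L(n,x)$ is the horizontal lift of $n\mapsto J(\ell(n),x)$ starting at $\tilde J(0,0,x)$.

The *surface holonomy* of $J(\cdot,\cdot,x)$ is $e(x)=\varepsilon(1,x)\in E$, where
$$\varepsilon^{-1}\partial_s\varepsilon=\int_0^1(\tilde J^*m)_{ts}\,dt,\qquad \varepsilon(0,x)=1 .$$

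**Theorem A** (the main theorem of [1, §2.6.2]).
$$e(x)^{-1}e'(x)=\int_0^1\!\!\int_0^1(\tilde J^*\mathcal M)_{xts}\,dt\,ds+\int_0^1(L^*m)_{nx}\,dn .$$

In [1] the integrands are written using horizontal lifts of vectors. They agree with ours because $m$ and $\mathcal M$ are horizontal.

The main application in [1] concerns a cubical 2-bundle with connection $\mathcal B$ over $M$. To a map $\Gamma\colon I^2\to M$ that is constant on $\partial I^2$, and a grid $Q$ labelled by charts, it assigns a Wilson sphere $\mathcal W_{\mathcal B}(\Gamma,Q)\in K$. The definitions are recalled in §4.

**Theorem B.** *For every $\mathcal B$ and every smooth $f\colon S^2\to M$ there is $w\in K$ such that*
$$\mathcal W_{\mathcal B}(f\circ q,Q)=g\triangleright w^{\deg q}$$
*for all smooth $q\colon I^2\to S^2$ constant on $\partial I^2$ and all labelled grids $Q$. Here $g\in G$ depends on $(q,Q)$ only through the point $q(\partial I^2)$ and the boundary label. The $G$-orbit of $w$ depends only on $f$ and the equivalence class of $\mathcal B$.*

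This contains the Wilson sphere theorem of [1, §5.2]. Degree $1$ gives independence, up to $G$, of the grid, the oriented parametrisation and the representative of $\mathcal B$. Degree $-1$ shows that reflecting the square inverts $\mathcal W$. In [1] that last statement assumes that $\mathcal B$ is dihedral, which we do not need.

### Previous proofs

The proof of Theorem A in [1] differentiates the surface-ordered exponential with respect to $x$. It then takes several pages to match the resulting iterated integrals, using a non-abelian Green theorem and repeated integration by parts.

Versions for restricted homotopies are due to Faria Martins–Picken [2], Schreiber–Waldorf [3] and Voorhaar [4]. The simplest earlier argument we know is Li's [5], which reduces to the two-dimensional non-abelian Stokes theorem. It assumes that the four side faces of $J$ have rank at most one, so the boundary term of Theorem A is absent. Yekutieli [6] proves an integrated three-dimensional Stokes theorem through Riemann products. Glass [7] glues local derivative formulas into a global one.

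The Wilson sphere theorem is proved in [1] from Theorem A, coherence laws for gauge transformations, a triple groupoid of flat cubes, and the mapping class group of $S^2$. Other treatments of global holonomy include [8, 9, 10].

### What is new

Several ideas used here are known.

- These connections are locally gauge equivalent to abelian ones; see Gastel [11].
- Parzygnat [9] computes surface holonomy as a lifted path holonomy when $\delta$ is a covering.
- Bischoff and Lee [12] split the surface signature into a boundary part and an abelian part.
- Gluing data are reduced to abelian cocycles in [13], under a smooth separability hypothesis.
- The abelian holonomy formula (11) below goes back to Alvarez and Gawędzki [14, 15].

Our contribution is to prove the factorisation first and derive the theorems from it. Passing to an abelian gauge normally uses gauge covariance of surface holonomy, which [1] deduces from Theorem A itself. Lemma 2 below obtains the factorisation in a few lines from the defining equation.

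As a result, the proof of Theorem A has no iterated integrals to match and no integration by parts. It also explains the boundary term. We assume nothing about the side faces of $J$ or the crossed module; in particular, $\delta E$ need not be closed.

Sections 2 and 3 are the complete proof of Theorem A. Section 4 proves Theorem B. We use the definitions of [1], but none of its results.

## 2. The factorisation

For a Lie algebra valued 1-form $a$, put $F_a=da+\frac12[a\wedge a]$. For a path $\gamma$, let $P_a(\gamma)$ be the endpoint of the solution of $U^{-1}U'=a(\gamma')$, $U(0)=1$. Group valued functions act on the left by $v\cdot a=\mathrm{Ad}_va-dv\,v^{-1}$, and
$$F_{v\cdot a}=\mathrm{Ad}_vF_a,\qquad P_{v\cdot a}(\gamma)=v(\gamma(0))\,P_a(\gamma)\,v(\gamma(1))^{-1}.\tag{1}$$
Note that $v\cdot a$ vanishes along any curve on which $v^{-1}dv=a$. If a 1-form $\lambda$ has central values, then
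$$F_{a+\lambda}=F_a+d\lambda,\qquad P_{a+\lambda}(\gamma)=\exp\Big(\int_\gamma\lambda\Big)P_a(\gamma).\tag{2}$$

A *pair* $(A,B)$ consists of a $\mathfrak g$-valued 1-form and an $\mathfrak e$-valued 2-form with $\delta B=F_A$. A *frame* for it is a $G$-valued function $h$ and an $\mathfrak e$-valued 1-form $a$ such that $h\cdot A=\delta a$. Given a frame, put
$$b=h\triangleright B-F_a .$$
By (1), $\delta b=0$. So $b$ takes values in $\mathfrak k$ and is central.

**Lemma 1.** *Let $(A,B)$ be a pair on a convex domain containing $0$. If $A$ vanishes along rays from $0$, then it takes values in $\delta\mathfrak e$. Consequently every pair on a convex domain has a frame.*

*Proof.* If $A_p(p)=0$ for all $p$, then Cartan's formula gives $\frac{d}{dr}\big(rA_{rp}(\xi)\big)=r(F_A)_{rp}(p,\xi)$. Hence
$$A_p(\xi)=\delta\int_0^1 rB_{rp}(p,\xi)\,dr .$$
For a general pair, put $h(p)=P_A([0,p])$ and apply this to $(h\cdot A,\,h\triangleright B)$. ∎

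For a pair on $I^2$, let $\gamma_{t,s}$ be the path $(0,0)\to(0,s)\to(t,s)$. Define $e(A,B)=\varepsilon(1)$ by
$$\varepsilon^{-1}\varepsilon'=\int_0^1P_A(\gamma_{t,s})\triangleright B_{ts}\,dt,\qquad\varepsilon(0)=1 .$$

**Lemma 2.** *For any frame, with $\partial I^2$ traversed anticlockwise from $(0,0)$,*
$$h(0,0)\triangleright e(A,B)=\exp\Big(\int_{I^2}b\Big)\,P_a(\partial I^2).$$

*Proof.* Put $v(t,s)=P_a(\gamma_{t,s})$ and $\alpha=v\cdot a$. Then $\alpha_t=0$ and $\alpha_s(0,s)=0$. By (1), $\delta(v)\,h=h(0,0)P_A(\gamma_{t,s})$, so
$$h(0,0)P_A(\gamma_{t,s})\triangleright B_{ts}=\mathrm{Ad}_v(b+F_a)_{ts}=b_{ts}+(F_\alpha)_{ts}=b_{ts}+\partial_t\alpha_s .$$
Thus $h(0,0)\triangleright\varepsilon$ has logarithmic derivative $\int_0^1b_{ts}\,dt+\alpha_s(1,s)$. By (2), its endpoint is $\exp(\int b)$ times the transport of $\alpha$ up the right side. That transport equals $P_\alpha(\partial I^2)$, since $\alpha$ vanishes along the other three sides. Finally, $P_\alpha(\partial I^2)=P_a(\partial I^2)$ because $v(0,0)=1$. ∎

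## 3. Proof of Theorem A

Lift $J$ to $\sigma\colon I^3\to P$ by transporting $u$ along the images of rays from the origin. Put $A=\sigma^*\omega$ and $B=\sigma^*m$.

By Lemma 1, $A$ takes values in $\delta\mathfrak e$. Composing $A$ with a linear right inverse of $\delta\colon\mathfrak e\to\delta\mathfrak e$ gives a frame $(1,a)$. Since the $x$-axis is a ray, $a_x(0,0,x)=0$ and $\sigma(0,0,x)=\tilde J(0,0,x)$. We have $B=F_a+b$ with $b$ central, so the ordinary Bianchi identity gives
$$\sigma^*\mathcal M=dB+[a\wedge B]=db .$$

In the slice $S_x=I^2\times\{x\}$, let $v(t,s,x)$ and $U(n,x)$ be the transports of $a$ along $\gamma_{t,s}$ and along $\ell|_{[0,n]}$. The two lifts in the theorem are then $\tilde J=\sigma\,\delta(v)^{-1}$ and $L=\sigma(\ell(n),x)\,\delta(U)^{-1}$. Horizontality and equivariance give
$$\tilde J^*m=\mathrm{Ad}_vB,\qquad \tilde J^*\mathcal M=db,\qquad L^*m=b+\mathrm{Ad}_UF_a .\tag{3}$$
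In the last equation, and whenever a subscript $n$ appears, forms are pulled back by $(n,x)\mapsto(\ell(n),x)$.

The first equation of (3) says that $e(x)$ is the holonomy of the pair $(A,B)$ on $S_x$. By Lemma 2,
$$e(x)=\exp\Big(\int_{S_x}b\Big)\,k(x),\qquad k(x)=U(1,x)^{-1}.$$
We differentiate the two factors. For the first, Stokes' theorem gives
$$\frac d{dx}\int_{S_x}b=\int_0^1\!\!\int_0^1(db)_{xts}\,dt\,ds+\int_0^1b_{nx}\,dn .\tag{4}$$

For the second, put $\beta=U\cdot a$. Then $\beta_n=0$, so (1) gives $\partial_n\beta_x=\mathrm{Ad}_U(F_a)_{nx}$ on each side of the square. The function $\beta_x=\mathrm{Ad}_Ua_x-(\partial_xU)U^{-1}$ is continuous at the corners. Because $a_x(0,0,x)=0$, it equals $0$ at $n=0$ and $k^{-1}k'$ at $n=1$. This yields the classical formula for the variation of a loop holonomy,
$$k^{-1}k'=\int_0^1\mathrm{Ad}_U(F_a)_{nx}\,dn .\tag{5}$$

The first factor is central, so $e^{-1}e'$ is the sum of (4) and (5). By (3), this sum is the right side of Theorem A. ∎

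*Remark.* The non-abelian Green theorem of [1] is the image of Lemma 2 under $\delta$. The non-abelian Fubini theorem also follows at once, because exchanging $t$ and $s$ inverts both factors in Lemma 2.

## 4. Wilson spheres

### 4.1 Definitions

We write out the definitions of [1, §§3, 4.3, 5]. A *cubical 2-bundle with connection* over a cover $\{U_i\}$ consists of:

- pairs $(A_i,B_i)$ on the sets $U_i$;
- $G$-valued functions $\phi_{ij}$ and $\mathfrak e$-valued 1-forms $\eta_{ij}$ on double overlaps;
- $E$-valued functions $\psi_{ijkl}$ on fourfold overlaps.

They satisfy $\phi_{ii}=1$, $\eta_{ii}=0$, $\psi_{iijj}=\psi_{ijij}=1$ and, with $\psi=\psi_{ijkl}$,
$$\phi_{ij}\cdot A_j=A_i+\delta\eta_{ij},\qquad \phi_{ij}\triangleright B_j=B_i+d\eta_{ij}+A_i\wedge^\triangleright\eta_{ij}+\tfrac12[\eta_{ij}\wedge\eta_{ij}],\tag{B1}$$
$$\delta\psi=\phi_{ij}\phi_{jl}\phi_{kl}^{-1}\phi_{ik}^{-1},\tag{B2}$$
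$$\eta_{ik}+\phi_{ik}\triangleright\eta_{kl}-\mathrm{Ad}_\psi^{-1}(\eta_{ij}+\phi_{ij}\triangleright\eta_{jl})=\psi^{-1}(d\psi+A_i\triangleright\psi),\tag{B3}$$
$$\psi_{ijkl}\,(\phi_{ik}\triangleright\psi_{klk'l'})\,\psi_{iki'k'}=(\phi_{ij}\triangleright\psi_{jlj'l'})\,\psi_{iji'j'}\,(\phi_{ii'}\triangleright\psi_{i'j'k'l'}).\tag{B4}$$
Equation (B4), for any eight indices, is the homotopy addition equation of [1].

For two bundles over one cover, index the data of the second by primed letters. An *equivalence* is a cubical homotopy between them, that is, further data $\phi_{ii'},\eta_{ii'},\psi_{iji'j'}$ satisfying (B1)–(B4). Bundles over different covers are compared on the common refinement.

A *square* $(X,Y,Z,W;e)$ has bottom, right, left and top sides $X,Y,Z,W\in G$, and a value $e\in E$ with $\delta e=XYW^{-1}Z^{-1}$. Squares compose along a common side, with the outer sides multiplied. The composite has value $(X\triangleright e')e$ if the primed square is on the right, and $e(Z\triangleright e')$ if it is on top. The *transpose* of a square is $(Z,W,X,Y;e^{-1})$.

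Let $\Gamma\colon I^2\to M$ be smooth and constant on $\partial I^2$. A *labelled grid* $Q$ is a product partition of $I^2$ into rectangles $R$, each with a label $i$ such that $\Gamma(R)\subset U_i$. All boundary rectangles must have the same label. Orient edges rightwards or upwards, pull all data back by $\Gamma$, and assign squares as follows.

- A rectangle labelled $i$ has value $e(A_i,B_i)$. Its sides are the transports of $A_i$.
- An interior horizontal edge $\gamma$, with $i$ below and $j$ above, has bottom $P_{A_i}(\gamma)$ and top $P_{A_j}(\gamma)$. Its other sides are the values of $\phi_{ij}$ at the endpoints. Its value is $e(A_i+z\,\delta\eta_{ij},\,dz\wedge\eta_{ij})$, computed on $\gamma\times I$ with second coordinate $z$.
- An interior vertical edge, with $i$ on the left and $j$ on the right, gets the transpose of that square.
- An interior vertex has value $\psi_{ijkl}$ and sides $(\phi_{ij},\phi_{jl},\phi_{ik},\phi_{kl})$. Here $i,j,k,l$ are the labels to its southwest, southeast, northwest and northeast.

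Then $\mathcal W_{\mathcal B}(\Gamma,Q)$ is the value of the composite of this array. In [1] the pieces are also reparametrised in each variable to be stationary near their boundaries, which does not change these transports or values.

### 4.2 Proof of Theorem B

We show that the loop factors of Lemma 2 cancel across the grid. What remains is an abelian expression, to which Stokes' theorem applies.

**Step 1. Central parts multiply.** In an array of squares, suppose each vertex $p$ carries an element $h_p\in G$. Suppose also that each side $X$ from $p$ to $p'$ has a lift $\tilde X\in E$ with $\delta\tilde X=h_pXh_{p'}^{-1}$. Define the *central part* $\kappa\in K$ of a square by
$$h\triangleright e=\kappa\,\tilde X\tilde Y\tilde W^{-1}\tilde Z^{-1},$$
where $h$ belongs to the lower left corner. For the two compositions we get
$$h\triangleright\big((X\triangleright e')e\big)=\tilde X\big(\kappa'\tilde X'\tilde Y'\tilde W'^{-1}\tilde Y^{-1}\big)\tilde X^{-1}\;\kappa\tilde X\tilde Y\tilde W^{-1}\tilde Z^{-1},$$
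$$h\triangleright\big(e(Z\triangleright e')\big)=\kappa\tilde X\tilde Y\tilde W^{-1}\tilde Z^{-1}\;\tilde Z\big(\kappa'\tilde W\tilde Y'\tilde W'^{-1}\tilde Z'^{-1}\big)\tilde Z^{-1}.$$
In both cases the shared side cancels, and the composite has central part $\kappa\kappa'$.

By Lemma 2, the square of a pair has central part $\exp\int b$ for the lifts $P_a$. So $e(A,B)$ respects cutting a rectangle in two, and hence so do the edge squares. Inserting a grid line without changing labels only performs such cuts and adds identity squares. Therefore subdivision does not change $\mathcal W$.

**Step 2. Choosing lifts.** Pull $\mathcal B$ back to $S^2$ by $f$. Replace each chart by all the open round discs, smaller than a hemisphere, that it contains. By Step 1 and the Lebesgue covering lemma, we may compute $\mathcal W$ in this cover. The boundary disc can be chosen to depend only on $q(\partial I^2)$ and the original boundary label.

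The discs and their intersections are convex in gnomonic coordinates. By Lemma 1, choose frames $(h_i,a_i)$, with central forms $b_i$. Put
$$g_{ij}=h_i\phi_{ij}h_j^{-1},\qquad a_{ij}=a_i+h_i\triangleright\eta_{ij}.$$
By (B1), $g_{ij}\cdot\delta a_j=\delta a_{ij}$. For the segment $\gamma$ from a fixed $p_0$ to $p$ in the overlap, (1) gives
$$g_{ij}(p)=\delta P_{a_{ij}}(\gamma)^{-1}\;g_{ij}(p_0)\;\delta P_{a_j}(\gamma).\tag{6}$$
So $g_{ij}$ is constant modulo $\delta E$.

By (B2) with $k=l$, these constants form a Čech cocycle in $G/\delta E$, regarded as a discrete group. Since $S^2$ is simply connected, this cocycle is a coboundary. Replacing $(h_i,a_i)$ by $(g_ih_i,\,g_i\triangleright a_i)$ for suitable constants $g_i$, we may assume $g_{ij}\in\delta E$.

Lifting $g_{ij}(p_0)$ in (6) now gives smooth $E$-valued functions $u_{ij}$ with $\delta u_{ij}=g_{ij}$. We take $u_{ii}=1$. Define $\mathfrak k$-valued forms $\lambda_{ij}$ and $K$-valued functions $c_{ijkl}$ by
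$$a_{ij}=u_{ij}\cdot a_j+\lambda_{ij},\qquad h_i\triangleright\psi_{ijkl}=c_{ijkl}\,u_{ij}u_{jl}u_{kl}^{-1}u_{ik}^{-1}.\tag{7}$$
Then $\lambda_{ii}=0$ and $c_{iijj}=c_{ijij}=1$.

**Step 3. The abelian relations.** Acting by $h_i$ on (B1), (B3) and (B4) gives
$$b_j-b_i=d\lambda_{ij},\tag{8}$$
$$c_{ijkl}^{-1}dc_{ijkl}=\lambda_{ik}+\lambda_{kl}-\lambda_{ij}-\lambda_{jl},\tag{9}$$
$$c_{ijkl}\,c_{klk'l'}\,c_{iki'k'}=c_{jlj'l'}\,c_{iji'j'}\,c_{i'j'k'l'}.\tag{10}$$

Indeed, the second equation of (B1) becomes $b_j+F_{u_{ij}\cdot a_j}=b_i+F_{a_{ij}}$. This is (8), by (2) and (7).

For (9), put $\chi=h_i\triangleright\psi_{ijkl}$. The right side of (B3) becomes $\chi^{-1}(d\chi+\delta a_i\triangleright\chi)=\chi^{-1}\cdot a_i-a_i$. Using (7) twice,
$$a_i+h_i\triangleright(\eta_{ij}+\phi_{ij}\triangleright\eta_{jl})=(u_{ij}u_{jl})\cdot a_l+\lambda_{ij}+\lambda_{jl}.$$
The same holds with $k$ in place of $j$, so (B3) reads
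$$(u_{ik}u_{kl})\cdot a_l+\lambda_{ik}+\lambda_{kl}=(\chi^{-1}u_{ij}u_{jl})\cdot a_l+\lambda_{ij}+\lambda_{jl}.$$
Since $\chi^{-1}u_{ij}u_{jl}=c_{ijkl}^{-1}u_{ik}u_{kl}$, this is (9).

In (B4), the $u$'s on each side telescope to $u_{ij}u_{jl}u_{ll'}(u_{ii'}u_{i'k'}u_{k'l'})^{-1}$. Cancelling this leaves (10).

**Step 4. The abelian formula.** In the array defining $\mathcal W$, put $h_i$ at the corners of each rectangle labelled $i$. Lift $P_{A_i}$ to $P_{a_i}$ and $\phi_{ij}$ to $u_{ij}$. Rectangles then have central part $\exp\int b_i$, and vertices have central part $c_{ijkl}$.

For a horizontal edge $\gamma$, apply Lemma 2 to the frame $(h_i,\,a_i+z\,h_i\triangleright\eta_{ij})$, whose central form is zero. Together with (1), (2) and (7), it gives
$$h_i(\gamma(0))\triangleright e=P_{a_i}(\gamma)P_{a_{ij}}(\gamma)^{-1}
=\exp\Big(-\!\int_\gamma\lambda_{ij}\Big)P_{a_i}(\gamma)\,u_{ij}(\gamma(1))\,P_{a_j}(\gamma)^{-1}u_{ij}(\gamma(0))^{-1}.$$
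So its central part is $\exp(-\int_\gamma\lambda_{ij})$. Transposition inverts central parts, which handles the vertical edges.

All lifts on the outer boundary equal $1$. Let $o=q(\partial I^2)$ and let $i_0$ be the boundary label. Step 1 gives $h_{i_0}(o)\triangleright\mathcal W_{\mathcal B}(f\circ q,Q)=\Theta$, where
$$\Theta=\exp\Big(\sum_{\text{rectangles}}\int b_i+\sum_{\text{vertical}}\int\lambda_{ij}-\sum_{\text{horizontal}}\int\lambda_{ij}\Big)\prod_{\text{vertices}}c_{ijkl}.\tag{11}$$
Here all data are pulled back by $q$, and only interior edges and vertices occur.

**Step 5. Independence of the grid and the bundle.** Subdivision preserves $\Theta$. It therefore suffices to compare two labellings $i$ and $i'$ of one grid.

In $\Theta'\Theta^{-1}$, equation (8) turns each rectangle term into $\int_{\partial R}\lambda_{ii'}$. On an interior vertical edge the total integrand is then
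$$\lambda_{ii'}-\lambda_{jj'}+\lambda_{i'j'}-\lambda_{ij}=c_{iji'j'}^{-1}\,dc_{iji'j'},$$
by (9). On a horizontal edge it is the negative of this expression. After integrating along the edges, the total factor at an interior vertex is
$$c_{iji'j'}\;c_{klk'l'}^{-1}\;c_{iki'k'}^{-1}\;c_{jlj'l'}\;c_{i'j'k'l'}\;c_{ijkl}^{-1}=1,$$
by (10). The factors at the two outer ends of each grid line cancel, since both ends map to $o$ and carry the same labels. Hence $\Theta'=\Theta$.

Now let the primed indices belong to an equivalent bundle. Choose $h_{i'}=h_i\phi_{ii'}$, $a_{i'}=a_i+h_i\triangleright\eta_{ii'}$ and $u_{ii'}=1$. By (B1) these are frames. By (B2), $g_{i'j'}\in\delta E$, so the lifts $u_{i'j'}$ exist as in Step 2. Steps 3 and 4 and the computation just made apply unchanged. Thus both bundles give the same $\Theta$.

**Step 6. Only the degree matters.** Let $q_x\colon I^2\to S^2$ be a smooth family of maps, each constant on $\partial I^2$. A labelled grid for $q_{x_0}$ remains valid for nearby $x$. Write $\iota$ for contraction with $\partial_x$, and take the logarithmic derivative of (11) using
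$$\frac d{dx}\int_C\mu=\int_C\iota\,d\mu+\int_{\partial C}\iota\mu .$$
Every contribution vanishes:

- On a rectangle, $db_i=0$ because $S^2$ has dimension two.
- On an interior edge, the integrand is $\pm\iota(b_i-b_j+d\lambda_{ij})=0$, by (8).
- At an interior vertex, we get $\iota(\lambda_{ij}-\lambda_{kl}-\lambda_{ik}+\lambda_{jl}+c_{ijkl}^{-1}dc_{ijkl})=0$, by (9).
- On the outer boundary, $q_x$ is constant and $\lambda_{i_0i_0}=0$.

So $\Theta$ is invariant under smooth homotopy, even when the base point moves. Formula (11) is also multiplicative under concatenation of based maps that are constant near the boundary. By smooth approximation, $\Theta$ therefore defines a homomorphism $\pi_2(S^2)\to K$.

Degree identifies $\pi_2(S^2)$ with $\mathbb Z$, so $\Theta=w^{\deg q}$ for some $w\in K$. Step 4 gives the formula of Theorem B with $g=h_{i_0}(o)^{-1}$, and Step 5 gives its last assertion. ∎
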